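\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\EC}{\mathcal{EC}}
\newcommand{\ACF}{\mathrm{ACF}}
\newcommand{\FR}{\mathrm{F}_{R\text{-module}}}
\newcommand{\AR}{\mathrm{ACF}_{R\text{-module}}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\vect}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
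\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\title[NSOP$_1$ theories with a distinguished submodule]{Existentially closed models of NSOP$_1$ theories with a distinguished submodule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Elb\'ee, Kaplan and Neuhauser proved that fields with a submodule over a fixed subring are NSOP$_1$ in Robinson's logic. We extend this to every module definable in an NSOP$_1$ theory, over a fixed ring or over a definable field. Along the way we show that every fusion of NSOP$_1$ theories over a stable reduct is NSOP$_1$, removing a hypothesis from a theorem of Kruckman, Tran and Walsberg. We also answer two questions of d'Elb\'ee, Kaplan and Neuhauser: over an infinite ring, every existentially closed field with a submodule has the strict order property in first-order logic, and weak independence has $n$-amalgamation only for $n=3$.
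\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A model of an inductive theory is existentially closed when it satisfies every existential sentence, with parameters from it, that holds in some larger model. When these models form an elementary class, one classifies them through their theory, the model companion. When they do not, there are two ways to proceed. One can work in Robinson's logic, where only existential formulas are considered, or one can study the full first-order theory of each existentially closed model. We will do both for expansions by a submodule.

D'Elb\'ee \cite{dE} constructed the model companion of fields with a subspace over a finite subfield, and showed that it is NSOP$_1$. For the subfield $\mathbb{F}_p$ this is the theory ACF$_p$G. He also showed that adding a generic substructure preserves NSOP$_1$, provided that the model companion exists and that Kim-independence in the original theory meets a further condition. In \cite{DKN}, d'Elb\'ee, Kaplan and Neuhauser considered the theory $\FR$ of fields with a submodule over a fixed subring $R$, which has no model companion when $R$ is infinite. Their main theorem, modelled on the work of Haykazyan and Kirby \cite{HK} on exponential fields, says that $\FR$ is NSOP$_1$ and TP$_2$ in Robinson's logic. The proof of NSOP$_1$ depends on the stability of ACF.

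The closest general result is due to Kruckman, Tran and Walsberg \cite[Theorem 1.1]{KTW}. They proved that the interpolative fusion of NSOP$_1$ theories over a common stable reduct is NSOP$_1$, assuming that the fusion exists and that each theory satisfies what they call the generic independence theorem. They verified the latter assumption when the theories are stable or the reduct has disintegrated forking, and asked whether it always holds. More recently, Kim \cite{Kim} obtained preservation theorems for dense-codense generic subspaces when algebraic closure is linear span, and Chini \cite{Chini} proved that generic endomorphisms of a definable vector space preserve NATP, leaving NSOP$_1$ open.

Our main result is that adding a predicate for a submodule of a definable module to \emph{any} NSOP$_1$ theory gives a theory which is NSOP$_1$ in Robinson's logic (Theorem~\ref{main}). The scalars may form a fixed ring, as in \cite{DKN}, or a definable field that grows with the model. For fields with fixed scalars we also get TP$_2$ (Proposition~\ref{tp2}), so the main theorem of \cite{DKN} is the special case of ACF. The result for fixed scalars is an instance of Theorem~\ref{fusion}, which shows that fusions over a stable reduct preserve NSOP$_1$ with neither of the two assumptions of \cite{KTW}.

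The proof has two steps. We first show that NSOP$_1$ can be tested on triangles of models in which two of the sides are ultrapowers (Proposition~\ref{criterion}). We then amalgamate such a triangle in many ways at once, indexed by a $\lambda^+\times\lambda^{++}$ grid, and show by counting that one of the amalgams is independent in the sense of the stable reduct (Theorem~\ref{free}). We do not prove the generic independence theorem for arbitrary triangles, and we do not describe Kim-independence in the expansion.

We then turn to the two questions of \cite{DKN}. Question 3.12 there asks whether an ultraproduct over the primes of models of ACF$_p$G, with a predicate for its pseudo-finite field of scalars, has an NSOP$_1$ theory. It does not: for infinite $R$, every existentially closed model of $\FR$ has the strict order property, and is undecidable if $R$ is a field (Theorem~\ref{dichotomy}). So Robinson's logic cannot be replaced by first-order logic in the main result. Question 4.7 asks for which $n>3$ weak independence has $n$-amalgamation. There are no such $n$ (Theorem~\ref{no amalgamation}). The appendix contains a uniqueness lemma for systems of models of a stable theory.

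\section{Preliminaries}

This section fixes our terminology and collects the results that we quote. Languages may be many-sorted, and we identify models with tuples enumerating them.

\subsection{Tree properties in Robinson's logic}

We use a form of the definition in \cite{HK} which does not require the joint embedding property.

\begin{definition}\label{def sop1}
A theory $T$ is \emph{$\exists$-NSOP$_1$} if there are no existential formulas $\phi(x,y)$, $\psi(y_1,y_2)$, model $N\vDash T$ and tuples $(b_\eta)_{\eta\in 2^{<\omega}}$ in $N$ such that:
\begin{enumerate}
\item $N\vDash\exists x\bigwedge_{\nu\unlhd\eta}\phi(x,b_\nu)$ for every $\eta$;
\item $T\vdash\lnot\exists xy_1y_2\,[\psi(y_1,y_2)\land\phi(x,y_1)\land\phi(x,y_2)]$;
\item $N\vDash\psi(b_{\eta^\frown1},b_\nu)$ whenever $\nu\unrhd\eta^\frown0$.
\end{enumerate}
\end{definition}

\begin{remark}\label{companions}
This property depends only on the universal consequences of $T$, and it passes to $T$ from any expansion by definitions. A model complete theory is $\exists$-NSOP$_1$ iff all of its completions are NSOP$_1$, since both $\phi$ and $\lnot\exists x\,[\phi(x,y_1)\land\phi(x,y_2)]$ are then equivalent to existential formulas. Hence, if an $\exists$-NSOP$_1$ theory has a model companion, every completion of the model companion is NSOP$_1$.
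\end{remark}

Let $T$ be inductive. A \emph{JEP-refinement} of $T$ is an inductive extension $T'$ with the joint embedding property whose existentially closed models are also existentially closed for $T$. Write $\EC(T')$ for the category of these models. In \cite{HK,DKN}, SOP$_1$ for $\EC(T')$ is defined by (1)--(3) for $T'$, except that $N$ is an amalgamation base and each branch is only required to be consistent, that is, realized in a model of $T'$ extending $N$. TP$_2$ is defined likewise, by (2) and an array $(b_{i,j})_{i,j<\omega}$ such that $\psi(b_{i,j},b_{i,k})$ holds for $j\ne k$ and $\set{\phi(x,b_{i,\sigma(i)})}_{i<\omega}$ is consistent for all $\sigma\in\omega^\omega$. Existentially closed models are amalgamation bases.

\begin{lemma}\label{refinements}
If $T$ is inductive and $\exists$-NSOP$_1$, then $\EC(T')$ is NSOP$_1$ for every JEP-refinement $T'$ of $T$.
\end{lemma}

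\begin{proof}
Suppose $\phi,\psi,N,(b_\eta)$ witness SOP$_1$ for $\EC(T')$, and extend $N$ to an existentially closed $N'\vDash T'$. By amalgamation over $N$, condition (1) holds in $N'$, and clearly so does (3). As $N'$ is existentially closed for $T$, the sentence in (2) follows from $T$ and the diagram of $N'$. By compactness it follows from $T$ and one existential sentence $\chi$ true in $N'$. Then $\phi$ and $\psi\land\chi$ satisfy (1)--(3) for $T$.
\end{proof}

\subsection{Independence}

\begin{fact}[{\cite[\S3 and \S6]{KR}}]\label{kim}
In a complete NSOP$_1$ theory, Kim-independence $\ind^K$ over a model $M$ has the following properties.
\begin{enumerate}
\item If $\tp(a/Mb)$ is finitely satisfiable in $M$, then $a\ind^K_M b$.
\item (Chain condition) If $a\ind^K_M b_0$ and $\bar b=(b_j)_{j<\kappa}$ is a Morley sequence over $M$ in a global $M$-invariant type, then there is $a'$ with $a'\ind^K_M\bar b$ and $a'b_j\equiv_M ab_0$ for all $j$.
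\item (Independence theorem) If $a\equiv_M a'$, $a\ind^K_M b$, $a'\ind^K_M c$ and $b\ind^K_M c$, then there is $a''$ with $a''\equiv_{Mb}a$ and $a''\equiv_{Mc}a'$.
\end{enumerate}
\end{fact}

The chain condition is usually stated for $\kappa=\omega$, with $\bar b$ indiscernible over $Ma'$. The form above follows by compactness and finite character. In stable theories we use the forking calculus freely, along with the following.

\begin{fact}[{see \cite[Chapters II and III]{Sh}}]\label{stable}
Let $T_0$ be a complete stable theory.
\begin{enumerate}
\item If $\tp(a/CB)$ is finitely satisfiable in the set $C$, then $a\ind_C B$ and $\tp(a/C)$ is stationary.
\item If $(D_i)_{i\in I}$ is independent over $C$ and $\abs{E}+\abs{T_0}\le\mu$, then $D_i\ind_C E$ for all but at most $\mu$ indices $i$.
\item For every formula $\delta(x,y)$ there is $k<\omega$ such that, for every infinite indiscernible sequence $(u_i)$ and every $c$, the truth value of $\delta(u_i,c)$ is constant with at most $k$ exceptions. The prevailing values form a global type, the average of the sequence.
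\end{enumerate}
\end{fact}

For (2), local character gives $I_0\subseteq I$ of size at most $\mu$ with $E\ind_{CD_{I_0}}D_I$, and every $i\notin I_0$ works.

\subsection{Modules and vector spaces}

An \emph{abelian structure} is a family of abelian groups together with predicates for subgroups of their finite products. Homomorphisms are included by way of their graphs.

\begin{fact}[{\cite{Fisher}, see also \cite[Chapter 3]{Prest}}]\label{abelian}
Every abelian structure is stable.
\end{fact}

Let $\mathrm{VS}_p$ be the two-sorted theory of infinite-dimensional vector spaces over algebraically closed fields of characteristic $p\ge0$. Its language includes the coordinate functions, which send $(v,v_1,\dots,v_n)$ to the $i$-th coordinate of $v$ if $v_1,\dots,v_n$ are linearly independent and $v$ is in their span, and to $0$ otherwise.

\begin{fact}[{see \cite{Kuz,Granger}}]
$\mathrm{VS}_p$ is complete and stable, and eliminates quantifiers.
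\end{fact}

We write $\vect{D}$ for the linear span of the vectors in a set $D$.

\begin{lemma}\label{spans}
In $\mathrm{VS}_p$, if $D\subseteq E\cap E'$ and $E\ind_D E'$, then $\vect{E}\cap\vect{E'}=\vect{D}$.
\end{lemma}

\begin{proof}
Otherwise there are finite tuples of vectors $v\in E$ and $w\in E'$ with $\vect{v}\cap\vect{w}\not\subseteq\vect{D}$. Choose a finite $d\in D$ with $\vect{w}\cap\vect{D}\subseteq\vect{d}$. Using linear automorphisms that fix $\vect{D}$ pointwise, we find $w_i\equiv_D w$ for $i<\omega$ whose spans are independent modulo $\vect{D}$. The formulas $\vect{x}\cap\vect{w_i}\not\subseteq\vect{d}$ are $(\abs{v}+1)$-inconsistent, so $\tp(v/E')$ divides over $D$.
\end{proof}

\section{Special systems of models}

In this section we single out a class of amalgamation problems that suffices for proving NSOP$_1$, and show that in an NSOP$_1$ theory they have solutions which are free in the sense of a stable theory.

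\subsection{Ultrapower triangles}

\begin{definition}
A \emph{triangle} consists of structures $M,A,B,C,X,Y,Z$ and a commuting system of elementary embeddings
$$M\to A,B,C,\qquad A,B\to X,\qquad A,C\to Y,\qquad B,C\to Z.$$
We call $X,Y,Z$ its \emph{sides}. An \emph{amalgam} of the triangle is a structure together with embeddings of the sides into it for which the whole diagram commutes. The amalgam is \emph{elementary} if these embeddings are. Inside a side or an amalgam, we identify the structures with their images.

The triangle is an \emph{ultrapower triangle} if:
\begin{enumerate}
\item for some ultrafilter $\U$ on $\omega$, both $B$ and $C$ are copies of $M^\U$, both $X$ and $Y$ are copies of $A^\U$, and the maps into $B,C,X,Y$ are the natural ones;
\item in $Z$, the type $\tp(C/B)$ is finitely satisfiable in $M$.
\end{enumerate}
\end{definition}

\begin{remark}\label{sides}
By \L o\'s's theorem, the types $\tp(B/A)$ in $X$ and $\tp(C/A)$ in $Y$ are also finitely satisfiable in $M$. Any reduct of an ultrapower triangle is an ultrapower triangle.
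\end{remark}

The next proposition is a variant of the amalgamation criterion of Chernikov and Ramsey \cite{CR}. The array in its proof is the one used in \cite[\S2]{KR}.

\begin{proposition}\label{criterion}
Let $T$ be an $L$-theory. If every ultrapower triangle of models of $T$ has an amalgam which is a model of $T$, then $T$ is $\exists$-NSOP$_1$.
\end{proposition}

\begin{proof}
Suppose $\phi,\psi,N,(b_\eta)$ are as in Definition~\ref{def sop1}, and expand $N$ by Skolem functions. We first find tuples $a$ and $(c_t,d_t)_{t<\omega}$ in an elementary extension such that:
\begin{enumerate}
\item[(i)] $\phi(a,c_t)$ holds for all $t$, and $\psi(d_s,c_t)$ holds for all $s<t$;
\item[(ii)] $c_t$ and $d_t$ have the same type over $c_{<t}d_{<t}$ in the Skolem language.
\end{enumerate}
By compactness it is enough to do this for finitely many $t$, with (ii) restricted to a finite set $\Delta$ of formulas. Let $\eta_0$ be the root. Given $\eta_t$ and $c_{<t}d_{<t}$, there are $k<l$ such that the tuples at the nodes ${\eta_t}^\frown0^k{}^\frown1$ and ${\eta_t}^\frown0^l{}^\frown1$ have the same $\Delta$-type over $c_{<t}d_{<t}$. Call them $d_t$ and $c_t$ respectively, and let $\eta_{t+1}$ be the second node. The nodes $\eta_t$ lie on one branch, and all those after $\eta_t$ extend ${\eta_t}^\frown0^k{}^\frown0$. This gives (i).

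Let $A$ be the $L$-reduct of the elementary extension, and let $M\preceq A$ be the $L$-reduct of the Skolem hull of all the $c_t$ and $d_t$. Take a non-principal ultrafilter $\U$ on $\omega$, and let $b\in B=M^\U$ be the class of $(c_t)_t$. Then $A^\U\vDash\phi(a,b)$, and $B\vDash\psi(d_s,b)$ for every $s$.

Enumerate $B$ as $bb'$ and let $p(y,y')=\tp(bb'/M)$. If $\chi(y,y')\in p$, then $M\vDash\exists y'\chi(c_t,y')$ for infinitely many $t$. For large $t$ the parameters of $\chi$ are Skolem terms in $c_{<t}d_{<t}$, so by (ii) there is $t$ with $M\vDash\exists y'\chi(d_t,y')$. Thus $p(y,y')\cup\set{\psi(y,b)}$ is finitely satisfiable in $M$. Extend it to a complete type over $B$ which is finitely satisfiable in $M$, and let $C=cc'$ realize that type in some $Z\succeq B$.

Then $C$ is a copy of $M^\U$ over $M$, in which $c$ corresponds to $b$. We obtain an ultrapower triangle with $X\vDash\phi(a,b)$, $Y\vDash\phi(a,c)$ and $Z\vDash\psi(c,b)$. These formulas are existential, so all three hold in any amalgam. By Definition~\ref{def sop1}(2), no amalgam is a model of $T$.
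\end{proof}

\subsection{Free amalgams}\label{section free}

\subsubsection*{Setting.}
Let $T$ be a complete $L$-theory with monster model $\M$. Let $L_0\subseteq L$ be a language, possibly with fewer sorts, and let $T_0$ be a complete stable $L_0$-theory with quantifier elimination. We assume that the $L_0$-reduct of $\M$ is a \emph{substructure} of a larger monster model $\M_0\vDash T_0$. For subsets of $\M$, we write $\ind^0$ for non-forking in $\M_0$, ignoring elements outside the sorts of $L_0$.

By quantifier elimination and Fact~\ref{stable}(1), if the $L$-type of $a$ over $CB$ is finitely satisfiable in a set $C$, then $a\ind^0_C B$. For a family of sets $(D_i)$ we write $\bar D=\bigcup_iD_i$ and $D_{\ne i}=\bigcup_{l\ne i}D_l$.

\begin{lemma}\label{ultrapower}
Let $M\preceq A\preceq\M$, let $\kappa$ be an infinite cardinal, and let $(A_i)_{i<\kappa}$ be a Morley sequence over $M$ in a global coheir of $\tp(A/M)$. Let $N\preceq\M$ contain $\bar A$, let $\U$ be an ultrafilter on $\omega$, and let $\rho:N^\U\to\M$ be an elementary embedding over $N$. Put $X_i=\rho(A_i^\U)$. Then:
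\begin{enumerate}
\item $\bar X\ind^0_{\bar A}N$;
\item $(X_i)_{i<\kappa}$ is $\ind^0$-independent over $\rho(M^\U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $N^\U$ with its image. By \L o\'s's theorem $\tp(\bar X/N)$ is finitely satisfiable in $\bar A$, which proves (1).

For (2), let $e_i:A\to A_i$ be the isomorphism over $M$ given by the enumerations. Take a finite tuple $u=[u(t)]_t$ from $A^\U$ in the sorts of $L_0$, and let $u_i=[e_i(u(t))]_t\in X_i$. By finite character it suffices to show that $u_i\ind^0_{M^\U}u_{<i}$. By \L o\'s's theorem $(u_i)_{i<\kappa}$ is indiscernible over $M^\U$ in $\M$, and hence in $\M_0$. So $u_i$ realizes the restriction to $M^\U u_{<i}$ of the average type $q$ of this sequence over $\M_0$. It remains to see that $q$ is definable over $M^\U$.

Fix an $L_0$-formula $\delta(x,y)$, and let $k$ be as in Fact~\ref{stable}(3). Let $d(y;x_0,\dots,x_{2k})$ say that a majority of the $\delta(x_i,y)$ hold. Put $v=(u_0,\dots,u_{2k})$ and $v'=(u_{2k+1},\dots,u_{4k+1})$. Both $d(y;v)$ and $d(y;v')$ are $\delta$-definitions of $q$. Let $\varepsilon(w,w')$ be a quantifier-free formula equivalent in $T_0$ to $\forall y\,[d(y;w)\leftrightarrow d(y;w')]$.

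Since $\varepsilon(v,v')$ holds, so does $\varepsilon(v(t),v'(t))$ for $\U$-almost all $t$. Here $v(t)$ comes from $A_0\dots A_{2k}$ and $v'(t)$ from $A_{2k+1}\dots A_{4k+1}$, so $\tp(v'(t)/Mv(t))$ is finitely satisfiable in $M$. For almost all $t$ we can therefore pick $m(t)\in M$ with $\varepsilon(v(t),m(t))$. Then $m=[m(t)]_t\in M^\U$ satisfies $\varepsilon(v,m)$, and $d(y;m)$ is a $\delta$-definition of $q$.
\end{proof}

\begin{theorem}\label{free}
If $T$ is NSOP$_1$, then every ultrapower triangle of models of $T$ has an elementary amalgam in $\M$ in which
$$Y\ind^0_C Z\qquad\text{and}\qquad X\ind^0_{AB}YZ.$$
\end{theorem}

\begin{proof}
Let $\U$ be the ultrafilter of the triangle, and let $\lambda=\abs{X}+\abs{Z}+\abs{L}+\aleph_0$. We may assume $A\preceq\M$. Choose $(A_i)_{i<\lambda^+}$ and $N$ as in Lemma~\ref{ultrapower}, with isomorphisms $e_i:A\to A_i$ over $M$. They induce isomorphisms $e_i^\U:A^\U\to A_i^\U$ over $M^\U$.

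\emph{Step 1: a grid of copies of $X$.} Define a global type $p$, in variables $y_u$ for $u\in N^\U$, by
$$\chi(y_{u_1},\dots,y_{u_n},d)\in p\iff\M\vDash\chi(u_1(t),\dots,u_n(t),d)\text{ for $\U$-almost all }t.$$
The realizations of $p|_N$ are exactly the elementary embeddings $N^\U\to\M$ over $N$. Let $(\rho_j)_{j<\lambda^{++}}$ be a Morley sequence in $p$ over $N$, and put $N_j=\rho_j(N^\U)$ and $B_j=\rho_j(M^\U)$.

The type $p$ is finitely satisfiable in $N$, so $(N_j)_j$ is $\ind^0$-independent over $N$. Its restriction to the variables indexed by $M^\U$ is finitely satisfiable in $M$, and $(B_j)_j$ is a Morley sequence over $N$ in this restriction. Hence $\tp(\bar B/N)$ is finitely satisfiable in $M$. In particular $\bar B\ind^K_M N$ and $B_0\ind^K_M N$.

\emph{Step 2: one copy of $C$ for the whole grid.} Embed $Z$ elementarily in $\M$ by a map that agrees with $\rho_0$ on $B$, and let $C_0$ be the image of $C$. Then $C_0\ind^K_M B_0$. By the chain condition there is $C'$ with $C'\ind^K_M\bar B$ and $C'B_j\equiv_M C_0B_0$ for all $j$. As tuples indexed by $M^\U$, we have $C'\equiv_M B_0$. The independence theorem now gives $C''$ with
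$$C''\equiv_{M\bar B}C'\qquad\text{and}\qquad C''\equiv_N B_0.$$
By the second equivalence there is an elementary embedding $\rho:N^\U\to\M$ over $N$ whose restriction to $M^\U$ enumerates $C''$. By the first, for each $j$ there is an elementary embedding $h_j:Z\to\M$ which agrees with $\rho_j$ on $B$ and with $\rho$ on $C$. Therefore, for \emph{every} $i<\lambda^+$ and $j<\lambda^{++}$, the maps
$$\rho_j\circ e_i^\U:X\to\M,\qquad\rho\circ e_i^\U:Y\to\M,\qquad h_j:Z\to\M$$
form an elementary amalgam, in which $A,B,C$ become $A_i,B_j,C''$. Put $Y_i=\rho(A_i^\U)$ and $Z_j=h_j(Z)$.

\emph{Step 3: choosing $j$.} We have $\abs{\bar Y}\le\lambda^+$, so by Fact~\ref{stable}(2) there is $j<\lambda^{++}$ with $N_j\ind^0_N\bar Y$. Fix it, and put $X_i=\rho_j(A_i^\U)$. Lemma~\ref{ultrapower}(1) and transitivity give $\bar X\ind^0_{\bar A}\bar Y$. Since $\bar A\subseteq A_iX_{\ne i}\subseteq\bar X$, it follows that $X_i\ind^0_{A_iX_{\ne i}}\bar Y$. By Lemma~\ref{ultrapower}(2) and base monotonicity, $X_i\ind^0_{A_iB_j}X_{\ne i}$. So by transitivity
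\begin{equation}\label{column}
X_i\ind^0_{A_iB_j}X_{\ne i}\bar Y\qquad\text{for all }i<\lambda^+.
\end{equation}

\emph{Step 4: choosing $i$.} As $A_i\subseteq\bar Y$, \eqref{column} shows that $(X_i)_i$ is $\ind^0$-independent over $B_j\bar Y$. By Lemma~\ref{ultrapower}(2) for $\rho$, the family $(Y_i)_i$ is $\ind^0$-independent over $C''$. Since $\abs{Z_j}\le\lambda$, Fact~\ref{stable}(2) gives $i<\lambda^+$ with both
$$X_i\ind^0_{B_j\bar Y}Z_j\qquad\text{and}\qquad Y_i\ind^0_{C''}Z_j.$$
The first of these, together with \eqref{column}, yields $X_i\ind^0_{A_iB_j}\bar YZ_j$. The amalgam indexed by $(i,j)$ is as required.
\end{proof}

\section{Classification}

We now apply these results to expansions by a submodule. Any $\emptyset$-interpretable set can be added to a theory as a sort, so there is no loss in assuming that the module is a sort.

\begin{definition}\label{def TP}
Let $T$ be a complete $L$-theory, Morleyized so as to have quantifier elimination, and let $G$ be a sort with a $\emptyset$-definable abelian group structure. We consider two situations.
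\begin{itemize}
\item \emph{Fixed scalars}: a ring $R$ acts on $G$ by $\emptyset$-definable endomorphisms.
\item \emph{Definable scalars}: $R$ is a sort which is a field, and $G$ is an $R$-vector space, all operations being $\emptyset$-definable.
\end{itemize}
Let $T_P$ be $T$ together with axioms saying that a new predicate $P$ is an $R$-submodule of $G$. For definable scalars, we also add predicates $P_n(x_1,\dots,x_n)$, defined to mean that $x_1,\dots,x_n$ are linearly dependent modulo $P$.
\end{definition}

In both cases $T_P$ is inductive. By Remark~\ref{companions}, the predicates $P_n$ only make the assertion that $T_P$ is $\exists$-NSOP$_1$ stronger.

\begin{example}\label{example source}
For an integral domain $R$, the theory $\FR$ of \cite{DKN} is the theory of fields containing $R$, named by constants, with a predicate $P$ for an $R$-submodule of the additive group. Requiring the field to be algebraically closed gives the theory $\AR$, which has the same universal consequences. This is $T_P$, where $T$ is ACF with the diagram of $R$.
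\end{example}

\subsection{TP$_2$}

The formula used in \cite[Theorem 4.2]{DKN} works for any infinite field.

\begin{proposition}\label{tp2}
Suppose $T$ is the theory of an infinite field, possibly with extra structure, $G$ is its additive group, and $R$ is a subring named by constants. Then $\EC(T')$ has TP$_2$ for every JEP-refinement $T'$ of $T_P$.
\end{proposition}

\begin{proof}
Let $\phi(x;y,z)$ be $yx+z\in P$, and let $\psi$ be $y_1=y_2\land z_1-z_2\notin P$. Take an existentially closed $N\vDash T'$. It is existentially closed for $T_P$, so any model of $T_P$ extending $N$ embeds over $N$ in an elementary extension of $N$, and hence in an existentially closed model of $T'$. Apply this to an $L$-elementary extension of $N$ of larger cardinality, with $P$ unchanged. We get an existentially closed $A\vDash T'$ containing $R$-linearly independent elements $(\beta_i)_{i<\omega}$, and elements $(\gamma_j)_{j<\omega}$ in distinct cosets of $P(A)$.

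For the array $(\beta_i,\gamma_j)$, only the consistency of paths needs checking. Let $\sigma\in\omega^\omega$, and take $x\notin A$ in an $L$-elementary extension of $A$. No non-trivial $R$-linear combination of the $\beta_ix$ lies in $A$. Thus $P(A)+\sum_iR(\beta_ix+\gamma_{\sigma(i)})$ meets $A$ in $P(A)$. It defines an extension of $A$ in which $x$ realizes the path, and this extension embeds in a model of $T'$.
\end{proof}

\subsection{NSOP$_1$}

We begin with fusions. The plan of amalgamating freely in each language and then matching the amalgams in the common reduct is that of \cite{KTW}. Proposition~\ref{criterion} and Theorem~\ref{free} take the place of their additional hypothesis.

\begin{theorem}\label{fusion}
Let $(L_k)_{k\in I}$ be languages with the same sorts, any two of which intersect in $L_0$. For each $k$, let $T_k$ be an $L_k$-theory such that every completion of $T_k$ is NSOP$_1$ and has a stable $L_0$-reduct. Then $\bigcup_kT_k$ is $\exists$-NSOP$_1$. Moreover, if the interpolative fusion of the $T_k$ exists, then all of its completions are NSOP$_1$.
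\end{theorem}

\begin{proof}
We use Proposition~\ref{criterion}. Consider an ultrapower triangle of models of $\bigcup_kT_k$. We may replace each $T_k$ by the complete $L_k$-theory of $M$. Let $T_0$ be the $L_0$-theory of $M$. After Morleyizing it, and adding the new symbols to every $L_k$, we may assume that $T_0$ has quantifier elimination.

For each $k$, Theorem~\ref{free} gives an elementary amalgam $N_k\vDash T_k$ of the $L_k$-reduct of the triangle, with $Y\ind^0_CZ$ and $X\ind^0_{AB}YZ$. By Remark~\ref{sides} and Lemma~\ref{uniqueness}, the $L_0$-type of $XYZ$ in $N_k$ does not depend on $k$. Name the elements of the three sides by constants. The complete theories of the $N_k$ with these constants then agree on their common language, so by Robinson's joint consistency theorem and compactness their union has a model. This model is an amalgam of the original triangle, and it satisfies $\bigcup_kT_k$.

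The interpolative fusion is the model companion of the union of the Morleyizations of the $T_k$ \cite[\S2.1]{KTW}. So the last assertion follows from the first, applied to the Morleyizations, and Remark~\ref{companions}.
\end{proof}

\begin{corollary}\label{abelian expansion}
Let $T$ be an NSOP$_1$ theory, some of whose sorts are modules with fixed scalars. Add any family of predicates for subgroups of finite products of these sorts, subject to any axioms that involve only the module operations and the new predicates. The resulting theory is $\exists$-NSOP$_1$.
\end{corollary}

\begin{proof}
Let $L_0$ consist of the module operations, with no structure on the remaining sorts. The theory in question is the union of $T$ and a theory of abelian structures, with some extra sorts that are pure sets. The latter theory and its $L_0$-reduct are stable by Fact~\ref{abelian}, so Theorem~\ref{fusion} applies.
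\end{proof}

In particular, suppose that an NSOP$_1$ theory is expanded by an endomorphism of a definable vector space over a fixed field, with any constraints of the above kind. Then the model companion, when it exists, is NSOP$_1$, as anticipated in \cite{Chini}.

\begin{theorem}\label{main}
In both cases of Definition~\ref{def TP}, $T_P$ is $\exists$-NSOP$_1$ if and only if $T$ is NSOP$_1$. When this holds, $\EC(T')$ is NSOP$_1$ for every JEP-refinement $T'$ of $T_P$.
\end{theorem}

\begin{proof}
The last sentence is Lemma~\ref{refinements}. If $T$ has SOP$_1$, then by quantifier elimination a model of $T$ with $P=0$ shows that $T_P$ is not $\exists$-NSOP$_1$. Assume now that $T$ is NSOP$_1$. For fixed scalars we are done by Corollary~\ref{abelian expansion}.

For definable scalars the field $R$ may be unstable, so we use Theorem~\ref{free} directly. We may assume that $L$ contains the language of $\mathrm{VS}_p$, where $p$ is the characteristic of $R$. Extending scalars to an algebraically closed field, and enlarging the dimension, makes $(R(\M),G(\M))$ a substructure of a model of $T_0=\mathrm{VS}_p$. Given an ultrapower triangle of models of $T_P$, amalgamate its $L$-reduct in $\M$ as in Theorem~\ref{free}. By Proposition~\ref{criterion}, it is enough to interpret $P$ on $\M$ so that the sides become substructures.

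For each of the seven models $D$, let $G_D$ and $Q_D$ be the $R(\M)$-spans of $G(D)$ and $P(D)$. Since $D\preceq\M$ in $L$, we have $G_D\cong R(\M)\otimes_{R(D)}G(D)$. Recall that extension of scalars preserves sums and intersections of subspaces. We need three properties, each of which is symmetric in the three sides.
\begin{enumerate}
\item[(a)] If $D\to D'$ is a map of the triangle, then $Q_{D'}\cap G_D=Q_D$.
\item[(b)] $(G_B+Q_Z)\cap(G_C+Q_Z)=G_M+Q_Z$, and likewise for $X$ and $Y$.
\item[(c)] If $x+y+z=0$ with $x\in G_X$, $y\in G_Y$, $z\in G_Z$, then there are $\alpha\in G_A$, $\beta\in G_B$, $\gamma\in G_C$ with $x=\alpha-\beta$, $y=\gamma-\alpha$ and $z=\beta-\gamma$.
\end{enumerate}

Property (a) holds because the map is elementary in the language with $P$, so it preserves linear independence modulo $P$.

For (b), it suffices to prove the corresponding equality inside $Z$, with spans over $R(Z)$. Let $b$ be a finite tuple from $G(B)$. As $(\vect{b}+P)/P$ is finite-dimensional, there is a finite tuple $m$ from $G(M)$ with $(\vect{b}+P)\cap(\vect{M}+P)\subseteq\vect{m}+P$. Every finite tuple $v$ from $G(M)$ then satisfies
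$$\vect{v}\cap(\vect{b}+P)\subseteq\vect{m}+P.$$
This is a first-order condition over $B$, so by finite satisfiability every finite tuple from $G(C)$ satisfies it as well. This proves (b) for $Z$, and by Remark~\ref{sides} the same proof works for $X$ and $Y$.

For (c), note that vectors of $\M$ are linearly independent over $R(\M)$ iff they are so over $R(\M_0)$. Thus Lemma~\ref{spans} gives $G_X\cap(G_Y+G_Z)=G_A+G_B$ and $G_Y\cap G_Z=G_C$. By the first equality we can write $x=\alpha-\beta$, and by the second, $\gamma=y+\alpha=\beta-z$ lies in $G_C$.

As in \cite[Lemma 4.6]{DKN}, define $P(\M)=Q_X+Q_Y+Q_Z$. We claim that $P(\M)\cap G_X=Q_X$. It is enough to show that if $x\in G_X$, $y\in Q_Y$, $z\in Q_Z$ and $x+y+z=0$, then $x\in Q_X$. Take $\alpha,\beta,\gamma$ as in (c). Since $\gamma-\alpha\in Q_Y$, (b) gives $m\in G_M$ such that $\alpha-m$ and $\gamma-m$ are in $Q_Y$. By (a), $\alpha-m\in Q_A$ and $\gamma-m\in Q_C$. Then
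$$\beta-m=z+(\gamma-m)\in Q_Z\cap G_B=Q_B,$$
and so $x=(\alpha-m)-(\beta-m)\in Q_X$.

By the claim, $R(\M)\otimes_{R(X)}(G(X)/P(X))\cong G_X/Q_X$ embeds in $G(\M)/P(\M)$. Hence $P$ and all the $P_n$ have the same meaning in $X$ as in $\M$. By symmetry the same holds for $Y$ and $Z$.
\end{proof}

\begin{example}\label{pairs}
Applied to Example~\ref{example source}, Proposition~\ref{tp2} and Theorem~\ref{main} recover \cite[Theorems 4.2 and 4.9]{DKN}. They apply equally to pseudo-finite fields, $\omega$-free PAC fields and models of ACFA. In Theorem~\ref{main} the additive group can be replaced by any commutative algebraic group.

For definable scalars, let $K$ be an NSOP$_1$ field and let $M$ be an algebraically closed extension of infinite degree. The theory $T$ of the pair $(M,K)$ is NSOP$_1$ by \cite{DKN2}. So the theory of such pairs with a $K$-subspace of $M$, where $K$ is given by a predicate, is $\exists$-NSOP$_1$.
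\end{example}

\subsection{The first-order theory}

In this subsection $R$ is an integral domain and $M$ is an existentially closed model of $\FR$, with submodule $P$.

\begin{fact}[{\cite[Remark 3.9]{DKN}}]\label{R definable}
We have $R=\set{x\in M\mid xP\subseteq P}$, so $R$ is $\emptyset$-definable in $(M,+,\cdot,P)$. If $R$ is finite, then $\FR$ has a model companion.
\end{fact}

Existential closedness lets us prescribe only finitely many instances of $P$. The point of the next lemma is that, through polynomial division, finitely many instances can control a definable condition on all of $R$. Let $\theta(x;\alpha,z,w,c)$ be the formula
$$x\in R\ \land\ x\ne\alpha\ \land\ \frac{z}{\alpha-x}-c\in P\ \land\ \frac{w}{\alpha-x}\in P.$$

\begin{lemma}\label{coding}
Suppose $c\in M$ satisfies $rc\notin P$ for all non-zero $r\in R$. Then for every finite $S\subseteq R$ there are $\alpha,z,w\in M$ such that $\theta(M;\alpha,z,w,c)=S$.
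\end{lemma}

\begin{proof}
Let $n=\abs{S}$ and $f(t)=\prod_{s\in S}(t-s)\in R[t]$. We first find $\alpha\in M\setminus S$ and $z\in M$ such that
\begin{equation}\label{conditions}
z\alpha^i\in P\quad(0\le i<n),\qquad\frac{z}{\alpha-s}-c\in P\quad(s\in S).
\end{equation}
Consider the field $M(\alpha,z)$ of rational functions in two variables. By uniqueness of partial fractions, a non-trivial $R$-linear combination of the $z\alpha^i$ and the $z/(\alpha-s)$ has the form $zg(\alpha)$ with $g\ne0$, so it is not in $M$. Hence the module generated by $P$ and the elements in \eqref{conditions} meets $M$ in $P$. This gives an extension of $M$ in which \eqref{conditions} has a solution, so there is a solution $\alpha,z$ in $M$.

Put $w=zf(\alpha)$, and let $r\in R$ with $r\ne\alpha$. Write $f(t)=(t-r)g_r(t)+f(r)$, where $g_r\in R[t]$ has degree less than $n$. By \eqref{conditions} we have $zg_r(\alpha)\in P$, so
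$$\frac{w}{\alpha-r}=zg_r(\alpha)+f(r)\frac{z}{\alpha-r}\equiv f(r)\frac{z}{\alpha-r}\pmod P.$$
If $r\in S$, then $f(r)=0$, and $r$ satisfies $\theta$ by this congruence and \eqref{conditions}. Conversely, if $r$ satisfies $\theta$, then the congruence gives $f(r)c\in P$. So $f(r)=0$, and $r\in S$.
\end{proof}

The passage from coding finite sets to undecidability is standard; compare \cite{Zou}. It rests on Trakhtenbrot's theorem.

\begin{fact}[{see \cite[Chapters 2 and 3]{BGG}}]\label{trakhtenbrot}
In the language of one binary relation, no computable set of sentences contains all valid sentences and omits all sentences that fail in some finite structure.
\end{fact}

\begin{theorem}\label{dichotomy}
Let $M$ be an existentially closed model of $\FR$.
\begin{enumerate}
\item The first-order theory of $(M,+,\cdot,P)$ is NSOP$_1$ if $R$ is finite, and has the strict order property if $R$ is infinite.
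\item If $R$ is infinite and $M/P$ is not a torsion module, then every deductively closed subset of this theory is undecidable. This applies whenever $R$ is an infinite field.
\end{enumerate}
\end{theorem}

\begin{proof}
Existential closedness implies $P\ne M$. So if $R$ is a field, then $M/P$ is not torsion.

(1) The finite case is due to d'Elb\'ee \cite{dE}; it also follows from Theorem~\ref{main}, Fact~\ref{R definable} and Remark~\ref{companions}. If $R$ is an infinite field, then by Lemma~\ref{coding} instances of $\theta$ define an infinite strictly increasing chain of finite sets. If $R$ is not a field, take a non-zero non-unit $d\in R$. The sets $d^nR$ are uniformly definable and strictly decreasing.

(2) Let $S\subseteq R$ be finite and let $E\subseteq S^2$. As $R$ is an infinite domain, there is $e\in R$ such that $(r,s)\mapsto r+es$ is injective on $S^2$. By Lemma~\ref{coding}, both $S$ and the image of $E$ under this map are defined by instances of $\theta$. Thus there are fixed formulas $\delta(x;y)$ and $\varepsilon(x,x';y)$ which define, as $y$ varies, the universe and the relation of a copy of every finite structure with one binary relation.

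For a sentence $\chi$ about a binary relation, let $\chi^*$ say that $\chi$ holds in every non-empty structure defined by $\delta$ and $\varepsilon$. If $\chi$ is valid, so is $\chi^*$. If $\chi$ fails in a finite structure, then $\chi^*$ fails in $M$. For a deductively closed set $\Gamma$ of sentences true in $M$, Fact~\ref{trakhtenbrot} shows that $\set{\chi\mid\chi^*\in\Gamma}$ is not computable. Hence $\Gamma$ is not computable.
\end{proof}

The following answers \cite[Question 3.12]{DKN}.

\begin{corollary}
For each prime $p$ let $M_p\vDash\ACF_p\mathrm{G}$, and let $\U$ be a non-principal ultrafilter on the primes. The theory of $\prod_pM_p/\U$ has the strict order property, so it is not NSOP$_1$. Moreover, the set of sentences that follow from $\ACF_p\mathrm{G}$ for all but finitely many $p$ is undecidable.
\end{corollary}

\begin{proof}
By \cite[Theorem 3.11]{DKN}, the ultraproduct is an existentially closed model of $\mathrm{F}_{K\text{-module}}$, where $K=\prod_p\mathbb{F}_p/\U$ is an infinite field. The given set of sentences is deductively closed and holds in the ultraproduct. Apply Theorem~\ref{dichotomy}.
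\end{proof}

By Example~\ref{pairs}, the same question has a positive answer in Robinson's logic, even when all formulas of the pair of fields are counted as atomic.

\begin{question}
Can an existentially closed model of $\FR$ have a decidable theory when $R$ is infinite and $M/P$ is torsion?
\end{question}

\section{Higher amalgamation of weak independence}

The proof of NSOP$_1$ in \cite{DKN} goes through $3$-amalgamation for weak independence. In this section we answer \cite[Question 4.7]{DKN} by showing that amalgamation fails in all higher dimensions. We recall the definitions first. Here $R$ is an integral domain, and $\overline{D}$ is the algebraic closure of the field generated by $D$.

\begin{definition}
In a model of $\AR$, sets $A$ and $B$ are \emph{weakly independent} over $C$ if $A\ind^{\ACF}_CB$ and
$$P\cap(\overline{AC}+\overline{BC})=P\cap\overline{AC}+P\cap\overline{BC}.$$
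A commuting system of embeddings between models $M_a$, indexed by the proper subsets of $n=\set{0,\dots,n-1}$ or by all of its subsets, is \emph{weakly independent} if for all indices $b\subseteq a$, the sets $M_b$ and $\bigcup_{b\not\subseteq d\subseteq a}M_d$ are weakly independent over $\bigcup_{c\subsetneq b}M_c$ in $M_a$. We have \emph{$n$-amalgamation} if every weakly independent system on the proper subsets of $n$ extends to one on all subsets.
\end{definition}

\begin{theorem}\label{no amalgamation}
For $n\ge3$, the theory $\AR$ has $n$-amalgamation for weak independence if and only if $n=3$. More precisely, for $n\ge4$ and any $(k,P_k)\vDash\AR$, there is a weakly independent system $(M_a)_{a\subsetneq n}$ with $M_\emptyset=(k,P_k)$ which has no completion, independent or not.
\end{theorem}

\begin{proof}
The case $n=3$ is \cite[Lemma 4.6]{DKN}. Let $n\ge4$, take $x_0,\dots,x_{n-1}$ algebraically independent over $k$, and let $M_a=\overline{k(x_i:i\in a)}$. Write $\hat i=n\setminus\set{i}$. For distinct $i,j<n$, put
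$$m_{ij}=\prod_{t\ne i,j}x_t\in M_{n\setminus\set{i,j}},\qquad u_i=\sum_{j>i}m_{ij}-\sum_{j<i}m_{ij}\in M_{\hat i}.$$
Define $P_{\hat i}=P_k+Ru_i$ for $1\le i<n$. For every other proper subset $a$ of $n$, including $\hat 0$, define $P_a=P_k$.

We claim that for $l\ne i$,
\begin{equation}\label{not a sum}
u_i\notin M_{\set{l}}+M_{n\setminus\set{i,l}}.
\end{equation}
Indeed, $u_i=\pm m_{il}+x_lg$, where $g\in M_{n\setminus\set{i,l}}$ is a signed sum of $n-2$ distinct monomials of degree $n-3\ge1$. In particular $g\notin k$. The fields $M_{\set{l}}$ and $M_{n\setminus\set{i,l}}$ are linearly disjoint over $k$, so the ring they generate is their tensor product. The image of $u_i$ in $(M_{\set{l}}/k)\otimes_k(M_{n\setminus\set{i,l}}/k)$ is $x_l\otimes g\ne0$, while both fields map to $0$. This proves \eqref{not a sum}.

The right-hand side of \eqref{not a sum} is a $k$-vector space containing $P_k$, and $R\subseteq k$. It follows that
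$$P_a\cap(M_{\set{l}}+M_{a\setminus\set{l}})=P_k\qquad\text{whenever }l\in a\subsetneq n.$$
This shows that all the inclusions $(M_b,P_b)\subseteq(M_a,P_a)$ are embeddings, and that the independence condition holds when $\abs{b}=1$. When $\abs{b}\ge2$, the field $M_b$ is the algebraic closure of the base $\bigcup_{c\subsetneq b}M_c$, so the condition is trivial. It is also trivial for $b=\emptyset$. Thus the system is weakly independent.

Suppose that $(M_n,P_n)$ completes the system. By commutativity, $m_{ij}$ has the same image in $M_n$ through $M_{\hat i}$ as through $M_{\hat j}$. It occurs with opposite signs in $u_i$ and $u_j$, so the images of $u_0,\dots,u_{n-1}$ sum to $0$. The images of $u_1,\dots,u_{n-1}$ lie in $P_n$, and hence so does the image of $u_0$. Then $u_0\in P_{\hat0}=P_k\subseteq k$, contrary to \eqref{not a sum}.
\end{proof}

\appendix
\section{Uniqueness of free amalgams}

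The following lemma, used in Theorem~\ref{fusion}, belongs to Shelah's theory of stable systems \cite[\S XII.2]{Sh}. We give a proof from the two independence conditions that Theorem~\ref{free} provides.

\begin{lemma}\label{uniqueness}
Consider a triangle of models of a complete stable theory such that $A\ind_MB$ in $X$, $A\ind_MC$ in $Y$ and $B\ind_MC$ in $Z$. Then $\tp(XYZ)$ is the same in all elementary amalgams that satisfy $Y\ind_CZ$ and $X\ind_{AB}YZ$.
\end{lemma}

\begin{proof}
Types over the model $C$ are stationary, so $Y\ind_CZ$ determines $\tp(YZ)$. If $\tp(YZ/AB)$ is stationary, then $X\ind_{AB}YZ$ determines $\tp(XYZ)$. By Fact~\ref{stable}(1), it therefore suffices to show that $\tp(YZ/AB)$ is finitely satisfiable in $A\cup B$.

Expand $X$ by predicates for $A$, $B$ and $M$, and take a sufficiently saturated elementary extension $(X^*,A^*,B^*,M^*)$. Embed $X^*$ in the monster model over $X$. The types of $M^*$, $A^*$ and $A^*B^*$ over $X$ are finitely satisfiable in $M$, $A$ and $A\cup B$ respectively. So it is enough to realize $\tp(YZ/AB)$ inside $A^*\cup B^*$.

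Choose $C'\subseteq M^*$ with $C'\equiv_MC$. Then $C'\ind_MX$, so by stationarity $C'\equiv_AC$ and $C'\equiv_BC$. By saturation there is $Y'\subseteq A^*$ with $Y'C'\equiv_AYC$. From $Y'\ind_AB$ and $A\ind_MB$ we get $Y'\ind_MB$, and so $Y'\ind_{C'}B$.

By local character there is a set $D$ with $BC'\subseteq D\subseteq B^*$ and $Y'\ind_DB^*$, whose size is bounded in terms of the triangle and the language. By saturation there is $Z'\subseteq B^*$ with $Z'C'\equiv_BZC$ and $Z'\ind_{BC'}D$. Transitivity gives $Z'\ind_{BC'}Y'$, and then $Y'\ind_{C'}Z'$. By stationarity over $C$, we conclude that $Y'Z'\equiv_{AB}YZ$.
\end{proof}

\end{document}
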